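\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\sr}{\operatorname{R}}
\newcommand{\rch}{\operatorname{rch}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\geo}{\operatorname{geo}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Stable and Nearly Isometric Delay-Coordinate Maps\\ at Takens' Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takens' theorem reconstructs a $d$-dimensional attractor from $2d+1$ delayed scalar measurements, but it gives no bound on the distortion of distances. Eftekhari, Yap, Wakin, and Rozell obtained such bounds for a random measurement function. They require a stable rank larger than $d$ times a factor that generally grows with the number of delays. We show that a rank larger than $2d$ suffices, in a sense weaker than stable rank, and that this threshold is sharp. The condition is checked on one window and gives a stable embedding for all longer windows at once. We then remove the rank condition by designing the measurement function. Every flow without equilibria on a compact $d$-manifold, chaotic or not, has a delay embedding with $2d+1$ delays that preserves all geodesic distances within a factor $1+O(T)$, where $T$ is the sampling interval. With $14d+6$ delays, it can be chosen to have Euclidean distortion $O(1/T)$ as well. Neither order can be improved in general. Finally, we determine the largest stable rank that any measurement basis can achieve, up to an absolute constant.
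\end{abstract}

\section{Introduction}

\subsection{Motivation and Contribution}

Algorithms for nonlinear time series search for neighbors, fit local models, and estimate dimensions in a space of delay vectors. All of these operations use distances. The theorems of Takens \cite{Takens} and Sauer, Yorke, and Casdagli \cite{SYC} show that different states have different delay vectors, but they do not say how far apart those vectors are.

Eftekhari, Yap, Wakin, and Rozell \cite{EYWR} addressed this gap. They proved that a random measurement function preserves geometry when the \emph{stable rank} of the system is large. The rank they require is far above Takens' number $2d+1$, and it depends on the reach of an auxiliary manifold that they do not estimate. They bound the stable rank analytically for one linear system. We will see that, for a system with a nonzero Lyapunov exponent, their condition fails for all sufficiently long windows.

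This paper brings the theory down to Takens' threshold in two ways. For random measurement functions, we prove stability under a sharp rank condition, with constants expressed through the attractor, the flow, and the measurement basis. For designed measurement functions, we prove that $2d+1$ delays give an arbitrarily accurate copy of the intrinsic geometry, with no rank condition. Along the way we answer the questions in \cite{EYWR} on optimizing the stable rank and on bounding the auxiliary reach. The results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:ex}. The proofs are in the appendices.

\subsection{Delay-Coordinate Maps and Stable Embeddings}

Let $\A\subset\R^N$ be a compact attractor and let $\phi_T:\A\to\A$ advance the state by one sampling interval $T$. Unless stated otherwise, $\A$ is a connected smooth submanifold without boundary, of dimension $d\ge1$, and $\phi_T$ is a diffeomorphism. Write $\psi=\phi_T^{-1}$ and $x_m=\psi^m(x)$. A measurement function $h:\A\to\R$ defines the \emph{delay-coordinate map}
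\[
F_{h,M}(x)=\big(h(x_0),h(x_1),\dots,h(x_{M-1})\big)\in\R^M .
\]
We suppress $T$ in the notation. The Euclidean, spectral, and Frobenius norms are $|\cdot|$, $\|\cdot\|$, and $\|\cdot\|_F$.

A map $F$ is a \emph{stable embedding} if the ratio $|F(x)-F(y)|/|x-y|$ lies between two positive constants. Its \emph{Euclidean distortion} is the supremum of this ratio divided by the infimum. Its \emph{intrinsic distortion} is the same quotient for $|DF\,v|$ over unit tangent vectors $v$. The latter governs lengths, angles, and geodesic distances.

\subsection{Simplified Main Result}

Let $\sr_{H,L}(\A)$ be the stable rank for a measurement basis $H$ and a window of $L$ delays. Our first theorem implies that if
\[
\sr_{H,L}(\A)>2\dim(\A),
\]
then a Gaussian combination of the basis functions gives a stable embedding for every $M\ge L$, with explicit bounds on the constants and the failure probability. Volume, reach, and the expansion of the flow affect those bounds but no longer affect the threshold.

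Our second theorem concerns any flow without equilibria. For every small $T$ there is a smooth $h$ such that $F=F_{h,2d+1}$ is an embedding and
\[
1-CT\le\frac{d_{F(\A)}(F(x),F(y))}{d_\A(x,y)}\le1+CT\qquad(x\ne y),
\]
where $d_\A$ and $d_{F(\A)}$ are geodesic distances. The number of delays does not depend on the accuracy.

\section{Background and Related Work}

\subsection{The Stable Takens' Embedding Theorem}

Fix basis functions $H=(h_1,\dots,h_P):\A\to\R^P$ with $H$ injective, and put $h_\alpha=\langle\alpha,H\rangle$. Let $X_M$ be the $M\times P$ matrix with rows $H(x_0),\dots,H(x_{M-1})$, and define $Y_M$ likewise from $y$. Then $F_{h_\alpha,M}(x)=X_M\alpha$. Following \cite{EYWR}, set
\[
\Z_M=\left\{\frac{X_M-Y_M}{\|X_M-Y_M\|_F}:x\ne y\right\},\qquad
\sr_{H,M}(\A)=\inf_{Z\in\Z_M}\|Z\|^{-2},
\]
and call $\A_{H,M}=\{X_M:x\in\A\}$ the \emph{trajectory attractor}. The random part of the distortion is
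\[
Q_M(x,y)=\frac{|F_{h_\alpha,M}(x)-F_{h_\alpha,M}(y)|^2}{\|X_M-Y_M\|_F^2}.
\]

Let the singular values of $D\phi_T$ lie in $[\sigma_{\min},\sigma_{\max}]$, and let $\eta_{\max}$ bound those of $DH$. Under regularity assumptions, Theorem 3.1 of \cite{EYWR} gives $|Q_M-1|\le\delta$ with probability $1-\rho$ when
\begin{equation}\label{eq:old}
\sr_{H,M}(\A)\gtrsim\frac d{\delta^2}\log\left[\eta_{\max}\sqrt d\,\Big(\sum_{m<M}\sigma_{\min}^{-2md}\Big)^{\frac1{2d}}\frac{\vol(\A)^{1/d}}{\rch(\A_{H,M})}\right]+\frac d{\delta^2}\log\frac d{\delta^2}+\frac1{\delta^2}\log\frac1\rho .
\end{equation}
The middle term is the order of their Lambert $W$ term. Bounds on $Q_M$ become Euclidean bounds through their deterministic estimate
\begin{equation}\label{eq:det}
\frac{l_H^2}{\geo(\A)^2}\sum_{m<M}\sigma_{\max}^{-2m}\le\frac{\|X_M-Y_M\|_F^2}{|x-y|^2}\le u_H^2\geo(\A)^2\sum_{m<M}\sigma_{\min}^{-2m},
\end{equation}
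where $l_H,u_H$ are the bi-Lipschitz constants of $H$ and $\geo(\A)=\sup d_\A(x,y)/|x-y|$. We therefore state our probabilistic results for $Q_M$.

\subsection{Related Work}

Stable delay embeddings of linear systems were studied by Yap and Rozell \cite{YR}, and recently for nonuniform sampling by Ng and Kutz \cite{NK}. For nonlinear systems and random scalar measurements, \cite{EYWR} is the strongest uniform quantitative result that we know. \'Spiewak \cite{Spiewak} obtains pointwise Lipschitz inverses almost everywhere with fewer delays, with constants that depend on the point and on $h$. Choi \cite{Choi} bounds the separation that survives random erasures, given a lower bound for the full delay map.

The closest result to our second theorem is that of Hart \cite{Hart}, who obtains isometric embeddings in reservoir computers by conjugating the reservoir with a suitable diffeomorphism. That changes the coordinates of the reconstruction space. Here the coordinates remain the raw delayed samples, and only one scalar function may be chosen. Xu et al.\ \cite{Xu} study which measurement functions recover the topology of particular systems.

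We use several established ideas. The probabilistic proof combines a standard Gaussian small-ball estimate with the Hanson--Wright inequality \cite{RV} and mixed-tail chaining \cite{Dirksen}. Treating long and short chords separately follows \cite{Clarkson}. The rank argument for polynomials is of the kind used in \cite{SYC}, and the same exclusion of short periods appears in \cite{Choi}. The designed measurement uses Nash's twist \cite{Nash54} and the strategy of starting from a formal solution \cite{Gromov}. Our use of a fixed finite set of simplices resembles the bounded-width homotopies of \cite{CS}. The new difficulty is that all $M$ coordinates of each twist must be delays of one function.

\subsection{Differential Geometry}\label{sec:geom}

Let $r=\rch(\A)$ and let $\Pi_x$ be the orthogonal projection onto the tangent space at $x$. We use Federer's formula \cite{Federer} and the tangent variation bound of \cite{BLW}:
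\begin{equation}\label{eq:reach}
\frac1r=\sup_{x\ne y}\frac{2|(I-\Pi_x)(y-x)|}{|y-x|^2},\qquad \|\Pi_x-\Pi_y\|\le\frac{|x-y|}r .
\end{equation}
Put $\nu=\max\{1,\sqrt d\,\vol(\A)^{1/d}/r\}$. The volume bounds of \cite{NSW} imply that, for $0<s\le1$, $\A$ has an $sr$-net with at most $(C\nu/s)^d$ points, with $C$ absolute. We write $\#(E,s)$ for the least size of an $s$-net of $E$ contained in $E$.

\section{Main Result}\label{sec:main}

\subsection{Measurement Apparatus}

Extend $\psi$ and $H$ smoothly to $\R^N$. We say that a map $G$ with a field of linear maps $J$ has \emph{second-order constant} $b$ if, for all $x,y\in\A$,
\begin{equation}\label{eq:jet}
\|J(x)-J(y)\|\le b|x-y|,\qquad |G(y)-G(x)-J(x)(y-x)|\le b|x-y|^2 .
\end{equation}
Unless specified otherwise, $J=DG$. For a window of length $L$ we use the following constants, which exist whenever $H$ is a smooth embedding.
\begin{enumerate}
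\item[A1.] On $\A$, $0<l_H\le|H(x)-H(y)|/|x-y|\le u_H$ and $\|DH\|\le u_H$.
\item[A2.] The maps $\psi$ and $H$ have second-order constants $b_\psi$ and $b_H$.
\item[A3.] On $\A$, the Lipschitz constants of $\psi^{\pm m}$ and the norms $\|D\psi^m\|$ are at most $\Lambda$ for $0\le m<L$.
\end{enumerate}
They enter through the single number
\[
\kappa=\Lambda^4\,\frac{u_H(1+Lrb_\psi)+rb_H}{l_H}\ge1 .
\]
The probabilistic theorem needs a covering bound, in the Frobenius norm, of the form
\begin{equation}\label{eq:cover}
\#(\Z_L,s)\le(\Delta/s)^K\quad(0<s\le1),\qquad K\ge1,\quad\Delta\ge e .
\end{equation}
The estimate in \cite{EYWR} has $K=4d$ and involves $\rch(\A_{H,L})$. The next result halves the exponent and removes that reach.

\begin{prop}\label{prop:cover}
Under A1--A3, \eqref{eq:cover} holds with $K=2d$ and $\Delta=C\kappa\nu$, where $C$ is absolute. Moreover,
\[
\rch(\A_{H,L})\ge\frac{\sqrt L\,l_H}{2\Lambda\kappa}\,\rch(\A).
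\]
\end{prop}

\subsection{Stable Rank}

We first ask how large the stable rank can be made. Let $p$ be the least period of a periodic point of $\psi$, with $p=\infty$ if there is none. Let
\[
\lambda=\lim_{n\to\infty}\frac1n\log\max_{x\in\A}\max\{\|D\psi^n(x)\|,\|D\psi^{-n}(x)\|\},
\]
with derivatives restricted to tangent spaces. This is the largest absolute Lyapunov exponent per sample.

\begin{thm}[Optimal stable rank]\label{thm:rank}
There is an absolute $c>0$ such that
\[
c\min\{M,p,1+1/\lambda\}\le\sup_H\sr_{H,M}(\A)\le2\min\{M,p,1+1/\lambda\},
\]
where $H$ ranges over smooth embeddings of $\A$ into Euclidean spaces. If $\lambda>0$, then also $\sr_{H,M}(\A)\le(1-e^{-2\lambda})^{-1}$ for all $H$ and $M$.
\end{thm}

A strongly chaotic map thus has small stable rank in every basis. This motivates a weaker notion.

\begin{definition}
The window $L$ has \emph{rank $R$ at level} $\gamma\in(0,1]$ if for every $Z\in\Z_L$ there is a positive semidefinite $\Sigma$ with $\operatorname{tr}\Sigma=1$, $\|\Sigma\|\le1/R$, and $Z^*Z\succeq\gamma^2\Sigma$.
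\end{definition}

At level $1$ this says that $\sr_{H,L}(\A)\ge R$. If the $k$th singular value of every $Z\in\Z_L$ is at least $s>0$, then the window has rank $k$ at level $s\sqrt k$.

\subsection{Main Result}

\begin{thm}[Stable embedding at Takens' threshold]\label{thm:random}
Suppose that \eqref{eq:cover} holds, and let $\epsilon,\delta,\rho\in(0,1)$. All bounds below hold simultaneously for all $x\ne y$, and $C$ is absolute.

\emph{(a)} Let $\alpha$ be standard Gaussian, and let the window $L$ have rank $R>K$ at level $\gamma$. Except with probability at most
\begin{equation}\label{eq:fail}
\rho+\Big(\frac{C\epsilon}\gamma\Big)^R\left(\frac{\Delta\sqrt{R\log(R\Delta/\epsilon)}}\epsilon\right)^K,
\end{equation}
we have, for every $M\ge L$,
\[
\epsilon^2\le Q_M(x,y)\le C\big(K\log\Delta+\log(2/\rho)\big).
\]
The term $\rho$ in \eqref{eq:fail} is needed only for the upper bound.

\emph{(b)} Let $\alpha$ have independent centered entries of unit variance and subgaussian norm at most $\theta$. Suppose that
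\begin{equation}\label{eq:new}
\sr_{H,L}(\A)\ge C_\theta\left[\frac{K\log\Delta+\log(2/\rho)}{\delta^2}+\frac{K\log K}\delta\right].
\end{equation}
Except with probability at most $\rho$, we have $|Q_M-1|\le\delta$ for every multiple $M$ of $L$, and $(1-\delta)/2\le Q_M\le2(1+\delta)$ for every $M\ge L$.
\end{thm}

For polynomial measurements, the rank condition follows from the absence of short periods, and the resulting estimate is sharp up to a logarithmic factor.

\begin{cor}\label{cor:poly}
Let $p\ge2L$, let $H$ list the monomials of degree at most $4L$, and let $\alpha$ be standard Gaussian. If $L\ge2d+1$, then for small $\epsilon$
\[
c\,\epsilon^{L-2d}\le\mathbb P\Big[\inf_{M\ge L}\inf_{x\ne y}Q_M(x,y)<\epsilon^2\Big]\le C\epsilon^{L-2d}\log^d(1/\epsilon),
\]
where $c,C>0$ depend on the system and $L$. If $L=2d$, then $F_{h_\alpha,L}$ fails to be injective with positive probability.
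\end{cor}

For Gaussian $\alpha$, the variance of $Q_M(x,y)$ is $2\|Z^*Z\|_F^2\ge2/M$, so the random fluctuation cannot vanish while $M$ stays fixed. A designed measurement avoids this limit.

\begin{thm}[Nearly isometric Takens' embedding theorem]\label{thm:nash}
Let $\phi_t$ be the flow of a smooth nowhere vanishing vector field on $\A$, and fix $M\ge2d+1$. There are $c,C,T_0>0$, depending only on $\A$, the flow, and $M$, with the following property. For every $0<T<T_0$ there is a smooth $h$ such that $F_{h,M}$ is an embedding and
\begin{equation}\label{eq:iso}
(1-CT)|v|\le|DF_{h,M}\,v|\le(1+CT)|v|
\end{equation}
for all tangent vectors $v$. If $M\ge14d+6$, then $h$ can be chosen so that, in addition,
\begin{equation}\label{eq:chord}
cT|x-y|\le|F_{h,M}(x)-F_{h,M}(y)|\le C|x-y|\qquad(x,y\in\A).
\end{equation}
\end{thm}

\begin{prop}[Sharpness]\label{prop:sharp}
Fix $M$ and any smooth flow on $\A$. There is $c>0$ such that the following hold for all small $T$ and all smooth $h$ for which $F_{h,M}$ is an embedding.
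\begin{enumerate}
\item[(i)] The Euclidean distortion is at least $c/T$.
\item[(ii)] If the quadratic form $v\mapsto\frac d{dt}|D\phi_tv|^2\big|_{t=0}$ is definite on some tangent two-plane, the intrinsic distortion is at least $1+cT$.
\item[(iii)] If $d\ge2$ and the flow has an equilibrium, the intrinsic distortion is at least $c/T$.
\end{enumerate}
\end{prop}

In particular, for $d\ge2$, the best intrinsic distortion with $2d+1$ delays tends to $1$ as $T\to0$ if and only if the flow has no equilibrium.

\subsection{Observations and Interpretation}

\begin{rem}\textbf{(Comparison with the earlier theorem)}
Taking $L=M$ in Theorem~\ref{thm:random}(b), with the covering estimates given in \cite{EYWR}, recovers their Theorems 3.1 and 3.2. The freedom to take $L<M$ matters. If $\lambda>0$, the left side of \eqref{eq:old} is bounded by Theorem~\ref{thm:rank}. The right side grows at least linearly in $M$, because $\sigma_{\min}<1$ and $\rch(\A_{H,M})=O(\sqrt M)$. Condition \eqref{eq:new} does not involve $M$. Only the deterministic stretching in \eqref{eq:det} remains as the window grows.
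\end{rem}

\begin{rem}\textbf{(Quality near the threshold)}
Suppose that $\sr_{H,L}(\A)\ge4d$. Take $R=4d$, $K=2d$, and $\gamma=1$ in \eqref{eq:fail}, and bound the logarithm by its argument. Then $\epsilon=c/(d^2\Delta^3)$ gives failure probability at most $\rho+e^{-d}$. A stable rank of $4d$ thus gives constants polynomial in $d$, $\kappa$, and $\nu$.
\end{rem}

\begin{rem}\textbf{(Several measurement functions)}
Using $k$ independent coefficient vectors replaces each $Z$ by $k^{-1/2}\operatorname{diag}(Z,\dots,Z)$. This preserves \eqref{eq:cover} and multiplies the rank by $k$. The proof of Theorem~\ref{thm:random} then applies with $kR$ in place of $R$.
\end{rem}

\begin{rem}\textbf{(Cost of design)}
The function in Theorem~\ref{thm:nash} depends on the flow and on $T$, and it oscillates rapidly. Its image is nearly isometric to $\A$ but tightly folded. Proposition~\ref{prop:sharp}(i) shows that short windows force large Euclidean distortion for every measurement function, and \eqref{eq:chord} attains the smallest possible order.
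\end{rem}

\subsection{Extensions to Strange Attractors}\label{sec:strange}

The proof of Theorem~\ref{thm:random} uses no manifold structure. Let $\A$ be any compact invariant set satisfying A1--A3, let $r>0$ be any length scale, and consider the space of chords
\[
\widehat\A=\left\{\Big(\frac xr,\frac yr,\frac{y-x}{|y-x|}\Big):x,y\in\A,\ x\ne y\right\},
\]
with the largest of the three Euclidean distances as its metric. Appendix~\ref{app:cover} shows that $\Z_L$ is a $14\kappa$-Lipschitz image of $\widehat\A$. Hence a bound $\#(\widehat\A,s)\le(\Delta_0/s)^K$ gives \eqref{eq:cover} with $\Delta=14\kappa\Delta_0$. A chord is determined by its initial point, length, and direction, so any $K$ larger than $N$ plus the upper box-counting dimension of $\A$ is allowed. Unlike the corresponding result in \cite{EYWR}, this needs no regularity assumption on the trajectory attractor.

\section{Examples}\label{sec:ex}

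\subsection{Gaussian Kernel Measurements}

For a bandwidth $\ell>0$ and multi-indices $\beta$, take $h_\beta(x)=\ell e^{-|x|^2/2\ell^2}(x/\ell)^\beta/\sqrt{\beta!}$. Then $\langle H(x),H(y)\rangle=\ell^2e^{-|x-y|^2/2\ell^2}$, and we may take $u_H=1$, $b_H=2/\ell$, and $l_H=\frac12\min\{1,\ell/\operatorname{diam}\A\}$. Truncations of $H$ converge in $C^2$ on bounded sets, so the estimates below also hold, up to constants, for a sufficiently long finite truncation.

\begin{lemma}\label{lem:gauss}
Let $\A$ be any compact invariant set. Suppose that $\mu>0$ and $|\psi^{\pm1}x-\psi^{\pm1}y|\le e^\mu|x-y|$ whenever $x,y\in\A$ and $|x-y|\le\ell$. Then, with $c>0$ absolute,
\[
\sr_{H,L}(\A)\ge\frac{c\min\{L,1+1/\mu\}}{B_\ell},\qquad B_\ell=\sup_{x\in\A}\max_{m<L}\sum_{j<L}e^{-|x_m-x_j|^2/8\ell^2}.
\]
\end{lemma}

Consider a smooth flow in $\R^N$ with no equilibrium on $\A$, which may be a strange attractor. There are $v_0,\tau_0>0$ with $|\phi_tx-x|\ge v_0|t|$ for $x\in\A$ and $|t|\le\tau_0$. Take $\ell=v_0T$ and $LT\le\tau_0$. Then $B_\ell\le\sum_{k\in\mathbb Z}e^{-k^2/8}$, and $\mu$ and $b_\psi$ are $O(T)$. After decreasing $\tau_0$, we get $\sr_{H,L}(\A)\ge cL$ and $\kappa=O(T^{-2})$. For small $T$, Theorem~\ref{thm:random}(a) therefore applies with $L=O(K)$, and part (b) applies with
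\[
L=\big\lceil C_\theta\delta^{-2}\big(K\log(1/T)+\log(2/\rho)\big)\big\rceil .
\]
This verifies the stable rank condition for every such nonlinear system.

\subsection{Two Chaotic Systems}

The geodesic flow of a closed surface of curvature $-1$ has $d=3$, no equilibria, and $\lambda=T$. For small $T$, its best stable rank has order $\min\{M,1/T\}$, whereas linear measurements give at most $N$. Changing the basis can thus increase the stable rank by an arbitrarily large factor, although \cite{EYWR} suspected that it could not be improved. By Theorem~\ref{thm:nash}, seven delays reproduce the intrinsic geometry within $1+O(T)$.

The cat map of the two-torus has $e^\lambda=(3+\sqrt5)/2$. By Theorem~\ref{thm:rank}, its stable rank is below $1.18$ for every basis and every number of delays.

\section{Conclusions and Open Problems}

The threshold $2d$ governs quantitative stability as well as topological reconstruction. For flows without equilibria, it also suffices for nearly isometric reconstruction. Several questions remain.
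\begin{itemize}
\item Can \eqref{eq:iso} and \eqref{eq:chord} hold together with only $2d+1$ delays?
\item How small can the second derivatives of $h$ be in Theorem~\ref{thm:nash}?
\item What replaces the exponent in Corollary~\ref{cor:poly} when equilibria or short periodic orbits are present, as on the Lorenz attractor?
\end{itemize}

\appendix

\section{Proof of Theorem \ref{thm:random}}

\paragraph{Reduction to one window.}
Cover $\{0,\dots,M-1\}$ by subintervals of length $L$. Each index can be covered exactly once if $L$ divides $M$, and at most twice otherwise. The interval starting at $j$ contributes the numerator and denominator of $Q_L(x_j,y_j)$. Hence $a\le Q_L\le b$ for all pairs implies $a\le Q_M\le b$ in the first case and $a/2\le Q_M\le2b$ in the second. It remains to bound $|Z\alpha|$ on $\Z_L$.

\paragraph{Part (a).}
Fix $Z$, and let $s_i\le1/R$ be the eigenvalues of the associated $\Sigma$. By concavity, $\log(1+2ts_i)\ge Rs_i\log(1+2t/R)$ for $t>0$. Thus $\mathbb Ee^{-t\alpha^*\Sigma\alpha}\le(1+2t/R)^{-R/2}$. Markov's inequality with $t=R/2\eta^2$ gives $\mathbb P[\alpha^*\Sigma\alpha\le\eta^2]\le(\sqrt e\,\eta)^R$, and so
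\begin{equation}\label{eq:small}
\mathbb P[|Z\alpha|\le3\epsilon]\le(5\epsilon/\gamma)^R .
\end{equation}

For $0<s\le1$ and $j\ge0$, let $\mathcal N_j$ be a minimal $2^{-j}s$-net of $\Z_L$. Gaussian concentration gives $\mathbb P[|Y\alpha|>(1+t)\|Y\|_F]\le e^{-t^2/2}$ for any matrix $Y$. For $u\ge1$, apply this to all differences between $\mathcal N_j$ and $\mathcal N_{j+1}$, with $t^2/2=2K\log(2^{j+1}\Delta/s)+u+j+1$. Summing along chains shows that, except with probability $e^{-u}$, every $Z$ has a point $Z_0\in\mathcal N_0$ with
\begin{equation}\label{eq:chain}
|(Z-Z_0)\alpha|\le C_0s\sqrt{K\log(\Delta/s)+u}.
\end{equation}

Choose $u=R\log(R\Delta/\epsilon)$ and $s=\epsilon/(C_1\sqrt u)$. Since $K<R$, we have $K\log(\Delta/s)\le(2+\log C_1)u$. For a large absolute $C_1$, the right side of \eqref{eq:chain} is then at most $\epsilon$. Applying \eqref{eq:small} on $\mathcal N_0$ gives $Q_L\ge4\epsilon^2$, except with probability
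\[
e^{-u}+(C_1\Delta\sqrt u/\epsilon)^K(5\epsilon/\gamma)^R .
\]
As $e^{-u}\le\epsilon^R$, this is bounded by the second term of \eqref{eq:fail}. For the upper bound, use \eqref{eq:chain} with $s=1$ and $u=1+\log(2/\rho)$, together with Gaussian concentration on $\mathcal N_0$.

\paragraph{Part (b).}
Put $R=\sr_{H,L}(\A)$ and $\xi_Z=|Z\alpha|^2-1$. The Hanson--Wright inequality \cite{RV} states that, for a square matrix $\Gamma$,
\[
\mathbb P\big[|\alpha^*\Gamma\alpha-\operatorname{tr}\Gamma|>C_\theta(\sqrt u\,\|\Gamma\|_F+u\|\Gamma\|)\big]\le2e^{-u}.
\]
The increments $\xi_Z-\xi_W$ therefore have this mixed tail with respect to
\begin{align*}
d_2(Z,W)&=\|Z^*Z-W^*W\|_F\le2R^{-1/2}\|Z-W\|_F,\\
d_1(Z,W)&=\|Z^*Z-W^*W\|\le\min\{R^{-1},d_2(Z,W)\}.
\end{align*}
For such a process, \cite[Theorem 3.5]{Dirksen} and the entropy bounds for the chaining functionals give, for fixed $Z_0$ and $u\ge1$, with probability $1-e^{-u}$,
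\[
\sup_Z|\xi_Z-\xi_{Z_0}|\lesssim_\theta\sum_{j=1,2}\left(\int_0^\infty\big(\log\#_{d_j}(\Z_L,s)\big)^{1/j}ds+u^{1/j}\operatorname{diam}_{d_j}\Z_L\right).
\]
By \eqref{eq:cover}, the integrals are $O(KR^{-1}\log(\Delta R))$ and $O(\sqrt{K\log\Delta/R})$. Bound $\xi_{Z_0}$ by Hanson--Wright, and put $E=K\log\Delta+\log(2/\rho)$. With probability $1-\rho$,
\[
\sup_Z|\xi_Z|\lesssim_\theta\sqrt{E/R}+E/R+(K\log R)/R .
\]
Finally $(K\log R)/R\le(K\log K)/R+\sqrt{K/R}$, so \eqref{eq:new} makes the supremum at most $\delta$. \qed

\section{Proof of Proposition \ref{prop:cover}}\label{app:cover}

For a pair $x\ne y$, write $t=|y-x|$ and $u=(y-x)/t$. Primes denote a second pair, and $\varepsilon=\max\{|x-x'|,|y-y'|\}$.

\begin{lemma}\label{lem:sec}
Assume \eqref{eq:jet} and put $e(x,y)=G(y)-G(x)-J(x)(y-x)$. Then
\[
|e(x,y)/t-e(x',y')/t'|\le6b\varepsilon .
\]
\end{lemma}

\begin{proof}
Assume $t\ge t'$. If $t\le\varepsilon$, each quotient has norm at most $b\varepsilon$. Otherwise, the identity
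\[
e(x',y')-e(x,y)=e(y,y')-e(x,x')+(J(y)-J(x))(y'-y)+(J(x)-J(x'))(y'-x')
\]
bounds its left side by $4bt\varepsilon$. Also $|e(x',y')|(1/t'-1/t)\le b(t-t')\le2b\varepsilon$.
\end{proof}

\paragraph{From chords to $\Z_L$.}
With $e_\psi$ the remainder of $\psi$, we have
\begin{align*}
y_m-x_m-D\psi^m(x)(y-x)&=\sum_{j<m}D\psi^{m-1-j}(x_{j+1})\,e_\psi(x_j,y_j),\\
D\psi^m(x)-D\psi^m(y)&=\sum_{j<m}D\psi^{m-1-j}(x_{j+1})\big(D\psi(x_j)-D\psi(y_j)\big)D\psi^j(y).
\end{align*}
So $\psi^m$ has second-order constant $L\Lambda^3b_\psi$ for $m<L$. The map $G(x)=X_L\in\R^{LP}$ then has second-order constant $b_G=\sqrt L(u_HL\Lambda^3b_\psi+\Lambda^2b_H)$, and $\|DG\|\le\sqrt Lu_H\Lambda$. Thus
\begin{equation}\label{eq:G}
rb_G+\|DG\|\le\kappa\sqrt L\,l_H/\Lambda .
\end{equation}
The vector $w=(G(y)-G(x))/t=DG(x)u+e(x,y)/t$ has norm at least $\sqrt Ll_H/\Lambda$. Lemma~\ref{lem:sec} gives $|w-w'|\le\|DG\|\,|u-u'|+7b_G\varepsilon$. Since $\big|w/|w|-w'/|w'|\big|\le2|w-w'|/|w|$, the set $\Z_L$ is a $14\kappa$-Lipschitz image of $\widehat\A$. This step holds for any compact $\A$.

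\paragraph{Covering the chords of a manifold.}
For $t\ge r/100$, the direction $u$ is a Lipschitz function of $(x/r,y/r)$ with an absolute constant. These chords have an $s$-net of size $(C\nu/s)^{2d}$.

For $t<r/100$, write $u=\sqrt{1-|n|^2}\,v+n$, where $n=(I-\Pi_x)u$ and $v$ is a unit tangent vector at $x$. By \eqref{eq:reach}, $|n|\le1/200$, and the identity map with $J(x)=\Pi_x$ satisfies \eqref{eq:jet} with $b=1/r$. Lemma~\ref{lem:sec} gives $|n-n'|\le6\varepsilon/r$. Hence
\[
|u-u'|\le|v-v'|+12\varepsilon/r,\qquad\varepsilon\le|x-x'|+|t-t'|+\tfrac r{100}|u-u'| .
\]
A short chord is therefore a Lipschitz function of $(x/r,t/r,v)$ with an absolute constant. If $x$ is within $sr$ of a net point, then $v$ is within $2s$ of the unit tangent sphere at that point, by \eqref{eq:reach}. The short chords thus have an $s$-net of size
\[
(C\nu/s)^d\cdot(C/s)\cdot C^ds^{-(d-1)}\le(C'\nu/s)^{2d}.
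\]

\paragraph{Reach.}
By \eqref{eq:reach} and \eqref{eq:G}, the distance from $G(y)-G(x)$ to the tangent vector $DG(x)\Pi_x(y-x)$ is at most $\kappa\sqrt Ll_Ht^2/(\Lambda r)$. Also $|G(y)-G(x)|^2\ge Ll_H^2t^2/\Lambda^2$. Federer's formula for $\A_{H,L}$ gives the stated bound. \qed

\section{Proof of Corollary \ref{cor:poly}}

Polynomials of degree at most $4L$ realize arbitrary values and gradients at any $2L$ distinct points.

\begin{lemma}\label{lem:full}
For this basis, if $p\ge2L$, every matrix in the closure of $\Z_L$ has rank $L$.
\end{lemma}

\begin{proof}
A limit of short chords has rows proportional to the functionals $h\mapsto Dh(x_m)D\psi^mv$, with $v\ne0$ tangent. These are independent because the $x_m$ are distinct.

For $x\ne y$, suppose that a linear relation among the functionals $h\mapsto h(x_m)-h(y_m)$ has nonempty support $I\subset\{0,\dots,L-1\}$. Then $\{x_m\}_{m\in I}=\{y_m\}_{m\in I}$. Hence $y=\psi^kx$ for some $k$, and $\psi^k$ permutes this finite set. So $x$ has a finite least period $q\ge2L$ not dividing $k$, and $I$ is invariant modulo $q$ under addition of $\gcd(k,q)\le q/2$. Then $I$ contains an integer at least $q/2\ge L$, a contradiction.
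\end{proof}

By compactness, the window has rank $L$ at some positive level. The upper bound follows from Theorem~\ref{thm:random}(a) and Proposition~\ref{prop:cover}.

For the lower bound, choose $x,y$ such that the $2L$ points $x_m,y_m$ are distinct. Choose $h_{\alpha_0}$ vanishing at all of them, with gradients as follows. The covectors $D(h_{\alpha_0}\circ\psi^m)(x)$, $0\le m<d$, form a cotangent basis at $x$. The covectors $D(h_{\alpha_0}\circ\psi^m)(y)$, $d\le m<2d$, form one at $y$. The remaining gradients vanish.

By the implicit function theorem, for $\alpha$ near $\alpha_0$ the first $2d$ coordinates of the two delay vectors agree at a nearby pair $(x(\alpha),y(\alpha))$. This settles the case $L=2d$. If $L>2d$, the differences of the other coordinates define a smooth map $\Psi(\alpha)\in\R^{L-2d}$ with $\Psi(\alpha_0)=0$. Its derivative at $\alpha_0$ is $\beta\mapsto(h_\beta(x_m)-h_\beta(y_m))_{m\ge2d}$, which is onto. Thus $|\Psi|<\eta$ has probability at least $c\eta^{L-2d}$ for small $\eta$. The denominator of $Q_L$ is bounded below near $(x,y)$, so the lower bound follows. \qed

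\section{Proof of Theorem \ref{thm:nash}}

Write $F_h=F_{h,M}$, which is linear in $h$. The objects below depend on $T$ unless called \emph{fixed}. All $O(\cdot)$ bounds are uniform on $\A$ as $T\to0$, and $T$ is always taken small enough.

A \emph{box} is a compact coordinate domain $(t,y)\in[0,a]\times\mathbb B$, with $\mathbb B$ a closed $(d-1)$-ball, in which $\psi(t,y)=(t+T,y)$. Since the vector field does not vanish, every point is interior to arbitrarily small boxes. All boxes are fixed, and their coordinates extend to slightly larger boxes. ``Supported in a box'' means supported in a fixed compact subset of its interior.

Define the signed cyclic shift
\[
S(z_0,\dots,z_{M-1})=(z_1,\dots,z_{M-1},(-1)^{M-1}z_0),\qquad S\in SO(M).
\]
Call a continuous scalar function $\beta$, field $w:\A\to\R^M$, or fiberwise linear map $U:\mathbb T\A\to\R^M$ \emph{admissible} if it is $O(1)$ and, respectively,
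\[
\beta\circ\psi-\beta=O(T),\qquad w\circ\psi-Sw=O(T),\qquad U\circ D\psi-SU=O(T).
\]
No uniform modulus of continuity is required. Fixed smooth functions are admissible, and so is $w\otimes\omega$ for an admissible $w$ and a fixed smooth one-form $\omega$. Call $U$ \emph{regular} if it is admissible and $|Uv|\ge c|v|$ for a fixed $c>0$.

The reason for this definition is that admissible fields are almost delay maps. If $b$ is the zeroth coordinate of an admissible $w$, then $b\circ\psi^m=(S^mw)_0+O(T)=w_m+O(T)$ for $m<M$. That is,
\begin{equation}\label{eq:key}
F_b=w+O(T).
\end{equation}

Let $V\subset\R^M$ be a fixed $S$-invariant subspace with $\dim V\ge2d+1$ and $\det S|_V=1$, for example $V=\R^M$. Write $S|_V=e^\Omega$ with $\Omega$ skew-symmetric. In a box, regard a $V$-valued admissible $U$ as a matrix in the coordinate frame and set $W=e^{-t\Omega/T}U$. Then
\begin{equation}\label{eq:W}
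W(t+T,y)-W(t,y)=O(T).
\end{equation}

\subsection{A Formal Derivative}

\begin{lemma}\label{lem:formal}
There is a regular $U$ with values in $V$.
\end{lemma}

\begin{proof}
Cover $\A$ by finitely many fixed compact sets, each interior to a box. We show that an admissible $U$ can be changed by at most any prescribed fixed amount, remaining admissible, so that it becomes uniformly injective on one of these sets. Starting from $U=0$, and keeping each change below half of the lower bound already obtained, then proves the lemma.

Work in one box and fix a small $\eta>0$. The noninjective linear maps $\R^d\to V$ form an algebraic set of codimension $\dim V-d+1\ge d+2$. A generic simplex of dimension $d+1$ misses this set. Choose a fixed finite set $\mathcal G$ of matrices that is $\eta$-dense in a ball containing all values of $W$, and is in general position. Every convex combination of at most $d+2$ elements of $\mathcal G$ is then injective. By compactness, their smallest singular values have a fixed positive lower bound.

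The space $(\R/T\mathbb Z)\times\mathbb B$ has dimension $d$. It has a finite continuous partition of unity $\xi_1,\xi_2,\dots$ with at most $d+1$ terms nonzero at any point, and with supports as small as we please for the given $T$. Regard the $\xi_i$ as functions on the box, and put $s_i=\xi_1+\dots+\xi_i$ and $s_0=0$. For integers $k$, define
\[
\pi_{ik}(t,y)=\operatorname{length}\big([t/\eta+s_{i-1},\,t/\eta+s_i]\cap[k,k+1]\big).
\]
These functions are continuous and sum to $1$. They divide a unit interval into at most $d+1$ pieces and then cut at no more than one interior integer. So at most $d+2$ are nonzero at any point. Replacing $t$ by $t+T$ leaves each $s_i$ unchanged, whence
\begin{equation}\label{eq:pi}
\sum_{i,k}|\pi_{ik}(t+T,y)-\pi_{ik}(t,y)|\le2(d+1)T/\eta .
\end{equation}

Where $\pi_{ik}>0$, we have $\xi_i>0$ and $|t-k\eta|<\eta$. Two such points differ by at most $2\eta/T+1$ steps of $\psi^{\pm1}$ and an arbitrarily small displacement. By \eqref{eq:W} and the continuity of $W$, the supports can be chosen so that $W$ varies by at most $C(\eta+T)$ on this set, with $C$ independent of $\eta$. Pick $G_{ik}\in\mathcal G$ within $\eta$ of one of these values, and set $W'=\sum\pi_{ik}G_{ik}$.

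Then $W'$ is uniformly injective, satisfies \eqref{eq:W} by \eqref{eq:pi}, and is within $(C+1)(\eta+T)$ of $W$. Let $\chi$ be a fixed cutoff supported in the box and equal to $1$ on the given compact set. The map $(1-\chi)U+\chi e^{t\Omega/T}W'$ is the required modification.
\end{proof}

\subsection{A Nash Twist Made of Delays}

\begin{lemma}\label{lem:twist}
Let $U$ be regular with values in $V$. Let $\beta$ be admissible and supported in a box, and let $u$ be a fixed linear function of the box coordinates. There are a continuous unit field $n$ on the box, with values in $V$ and orthogonal to the range of $U$, and a smooth function $h$, such that $\beta n$ is admissible and
\[
DF_h=\beta n\otimes du+O(T).
\]
For each $T$, $\sup|h|$ can be made arbitrarily small without changing the implied constants.
\end{lemma}

\begin{proof}
Let $\Pi(t,y)$ project $V$ onto the orthogonal complement of the range of $W(t,y)$. By regularity and \eqref{eq:W}, $\Pi(t+T,y)-\Pi(t,y)=O(T)$. For an orthonormal basis $E$ of the range of $\Pi(t,y)$, let $\mathcal TE$ be the Gram--Schmidt orthonormalization of $\Pi(t+T,y)E$. Then $\mathcal TE=E+O(T)$, and this operation preserves the sign of $\det[W,E]$.

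On the contractible slab $0\le t\le T$, choose a continuous field $E_0$ of such bases with positive sign. We have $\mathcal TE_0(0,y)=E_0(T,y)\Theta(y)$ for a continuous $\Theta:\mathbb B\to SO(\dim V-d)$. The ball is contractible and the group is connected, so there is a homotopy $\Theta_s$ with $\Theta_0=I$ and $\Theta_1=\Theta$. Put $E=E_0\Theta_{t/T}$ on the slab, and extend by $E(t+T,y)=\mathcal TE(t,y)$. The result is continuous on the box and satisfies \eqref{eq:W}. Let $n_1,n_2$ be the first two columns of $e^{t\Omega/T}E$, which exist since $\dim V-d\ge2$. They are orthonormal and orthogonal to the range of $U$, and each $\beta n_i$ is admissible.

Let $b_i$ be a smooth function, supported in the box, within $T$ of the zeroth coordinate of $\beta n_i$. By \eqref{eq:key}, $F_{b_i}=\beta n_i+O(T)$. Since $u\circ\psi-u$ is constant in the box, there are arbitrarily large $k$ for which $e^{\ii ku}$ is invariant under $\psi$ there. Set
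\[
h=\frac{b_1\sin ku-b_2\cos ku}k,\qquad n=n_1\cos ku+n_2\sin ku .
\]
An orbit segment of $M$ steps that meets the supports stays in the box. Therefore $\beta n$ is admissible and $F_h=(F_{b_1}\sin ku-F_{b_2}\cos ku)/k$. Differentiating gives
\[
DF_h=(F_{b_1}\cos ku+F_{b_2}\sin ku)\otimes du+\frac{DF_{b_1}\sin ku-DF_{b_2}\cos ku}k .
\]
For the given $T$, the last term is at most $T$ for all large $k$, and $\sup|h|\to0$ as $k\to\infty$.
\end{proof}

\subsection{From the Formal Derivative to an Immersion}

\begin{lemma}\label{lem:imm}
There are a smooth $h$ and a regular $U$ with values in $V$ such that $DF_h=U+O(T)$.
\end{lemma}

\begin{proof}
Take $U^0$ from Lemma~\ref{lem:formal}. A fixed partition of unity writes it as $\sum_{j=1}^Jw_j\otimes du_j$. Here $J$ is fixed, $u_j$ is a coordinate of a box, and $w_j$ is $V$-valued, admissible, and supported in a fixed compact set $\mathbb K_j$ interior to that box. Choose a fixed smooth $\beta_j$, supported in the box, with $\beta_j\ge1+\sup|w_j|$ on $\mathbb K_j$. Apply Lemma~\ref{lem:twist} to $(U^{j-1},\beta_j,u_j)$ to get $n_j,h_j$, and put
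\[
U^j=U^{j-1}+(\beta_jn_j-w_j)\otimes du_j .
\]

This map is admissible, and we check that it is regular. Outside $\mathbb K_j$, orthogonality gives $|U^jv|\ge|U^{j-1}v|$. On $\mathbb K_j$,
\[
|U^jv|\ge|\langle n_j,U^jv\rangle|=|\beta_j-\langle n_j,w_j\rangle|\,|du_j(v)|\ge|du_j(v)|,
\]
so $|U^{j-1}v|\le|U^jv|+C|du_j(v)|\le(1+C)|U^jv|$. After $J$ steps, $U^J=\sum_j\beta_jn_j\otimes du_j$. Take $U=U^J$ and $h=\sum_jh_j$.
\end{proof}

\subsection{Correcting the Metric}\label{app:metric}

Let $g$ be the Riemannian metric of $\A$, and suppose that $DF_h=U+O(T)$ with $U$ regular. In a box there are $d(d+1)/2$ linear functions whose squared differentials form a basis of the quadratic forms and sum to $g$ at a given point. To find them, take the coordinates and their pairwise sums, and apply a linear change of variables. By continuity, $\A$ is covered by the interiors of finitely many boxes on which all coefficients of $g$ in such a basis are at least $1/2$.

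Multiply $h$ and $U$ by a small fixed constant, so that all coefficients of $g-U^*U$ are at least $1/4$. These coefficients change by $O(T)$ under $\psi$, because $S$ is orthogonal. Multiply their square roots by fixed smooth cutoffs whose squares sum to $1$. This gives
\[
g-U^*U=\sum_j\beta_j^2\,du_j^2,
\]
with a fixed number of terms and with each $\beta_j$ admissible and supported in a box.

Apply Lemma~\ref{lem:twist} with $V=\R^M$ to these terms in turn. At each step, add the new function to $h$ and replace $U$ by $U+\beta_jn_j\otimes du_j$. By orthogonality, $U$ stays regular and $U^*U$ increases by exactly $\beta_j^2du_j^2$. At the end, $U^*U=g$ and $DF_h=U+O(T)$. This proves \eqref{eq:iso}.

For small $T$, $\psi$ has no period below $2M$. Use the polynomial basis of Lemma~\ref{lem:full} with $L=M$. The triples $(\alpha,x,y)$ with $x\ne y$ and $F_{h+h_\alpha}(x)=F_{h+h_\alpha}(y)$ then form a manifold of dimension $P+2d-M<P$. Its projection to $\R^P$ has measure zero. An arbitrarily small $\alpha$ therefore makes the map injective while preserving \eqref{eq:iso}. This proves the first assertion.

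\subsection{Controlling the Chords}

Now let $M\ge14d+6$ and $q=3d+1$. We construct a starting map for Section~\ref{app:metric} that satisfies the lower bound in \eqref{eq:chord}, and we show that the twists preserve this bound. The upper bound follows from \eqref{eq:iso} and $\geo(\A)<\infty$.

\paragraph{Amplitudes.}
Ostrand's theorem \cite{Ostrand} states that, for any open cover of a $d$-dimensional metric space and any $q\ge d+1$, there are $q$ discrete families of open sets refining the cover such that any $d+1$ of the families cover the space. Apply it to a cover by interiors of boxes, and let $O_j$ be the union of the $j$th family. Each $O_j$ carries a smooth time coordinate $t_j$, defined separately on each member. Every point lies in at least $2d+1$ of the $O_j$. By compactness, there are fixed smooth $\chi_j\ge0$, compactly supported in $O_j$, of which at least $2d+1$ are positive at each point.

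Put $f_j=\chi_ja_j$, where $a_j$ is an affine function on $\R^N$ that is positive on $\A$, and let $f=(f_j)_{j\le q}$. For $x\ne y$, the equation $f(x)=f(y)$ imposes a nontrivial linear condition on $a_j$ whenever $\chi_j(x)>0$. So does $Df(x)v=0$ for a unit tangent vector $v$. Each case gives at least $2d+1$ independent conditions and has at most $2d$ parameters. Thus $f$ is an embedding for almost every choice of the $a_j$. Fix such a choice, so that $|f(x)-f(y)|\ge c|x-y|$.

\paragraph{Frequencies.}
The shift $S$ has $\lfloor M/2\rfloor$ distinct eigenvalues $e^{\ii\omega}$ with $0<\omega<\pi$. Choose $\omega_1,\dots,\omega_{4d+2}$ among them, and put
\[
e_j=(e^{\ii m\omega_j})_{m=0}^{M-1},\qquad e_j'=(me^{\ii m\omega_j})_{m=0}^{M-1}.
\]
Then $Se_j=e^{\ii\omega_j}e_j$. Let $V$ be spanned by the real and imaginary parts of the $e_j$ with $j>q$. It has dimension $2d+2$, and $\det S|_V=1$.

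The real and imaginary parts of all the $e_j$, and of the $e_j'$ with $j\le q$, are $14d+6$ vectors. They are independent by the confluent Vandermonde determinant. Hence there is a fixed real-linear map $\Phi:\R^M\to\mathbb C^q$ that vanishes on $V$ and sends $\operatorname{Re}\sum_{j\le q}(z_je_j+z_j'e_j')$ to $z=(z_j)$, for all $z,z'\in\mathbb C^q$.

\paragraph{The starting map.}
Set $z_j=f_je^{\ii\omega_jt_j/T}$ and $h^{(1)}=T\operatorname{Re}\sum_{j\le q}z_j$. Taylor's formula gives $f_j\circ\psi^m=f_j+mT\partial_tf_j+O(T^2)$ in $C^1$. With $z_j'=T(\partial_tf_j)e^{\ii\omega_jt_j/T}$, it follows that
\[
F_{h^{(1)}}=T\operatorname{Re}\sum_{j\le q}(z_je_j+z_j'e_j')+\mathcal E,\qquad D\mathcal E=O(T^2).
\]
In particular, $DF_{h^{(1)}}=U_1+O(T)$, where $U_1=\operatorname{Re}\sum_{j\le q}\ii\omega_jz_je_j\otimes dt_j$ is admissible and has values orthogonal to $V$.

Take $h^{(2)},U_2$ from Lemma~\ref{lem:imm} for this $V$. For a fixed $\eta>0$, put $h=h^{(1)}+\eta h^{(2)}$ and $U=U_1+\eta U_2$. Then $DF_h=U+O(T)$, and $U$ is regular because $|Uv|\ge\eta|U_2v|$. Since $\Phi U_2=0$, the map $\Phi F_h-Tz$ has Lipschitz constant at most $C(T^2+\eta T)$, with $C$ independent of $\eta$. Since $|z_j|=f_j$, we have $|z(x)-z(y)|\ge|f(x)-f(y)|\ge c|x-y|$. For small fixed $\eta$, therefore,
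\begin{equation}\label{eq:start}
|F_h(x)-F_h(y)|\ge c'T|x-y| .
\end{equation}
The rescaling in Section~\ref{app:metric} changes only $c'$.

\paragraph{Effect of a twist.}
After one twist, the new delay map $F'$ satisfies $DF'=U+\beta n\otimes du+O(T)$. For the given $T$, the map $U$ is uniformly continuous. So there is $r_T>0$, independent of the twist frequency, with the following property. If $|x-y|\le r_T$ and $\sigma$ is a minimizing unit-speed geodesic from $x$ to $y$, the unit vector $e(s)=U\dot\sigma(s)/|U\dot\sigma(s)|$ varies by at most $T$. As $n$ is orthogonal to $e(s)$ at $\sigma(s)$,
\[
\langle e(0),DF'\dot\sigma(s)\rangle=|U\dot\sigma(s)|+O(T)\ge c .
\]
Integration gives $|F'(x)-F'(y)|\ge c|x-y|$. For $|x-y|>r_T$, take the twist so small in supremum norm that \eqref{eq:start} loses at most a factor $2$.

The number of twists is fixed, so the final map satisfies \eqref{eq:chord}. It is injective, and no further perturbation is needed. \qed

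\section{Proof of Proposition \ref{prop:sharp}}

Write $F=F_{h,M}$.

(i) Fix an embedded circle in $\A$. By the intermediate value theorem, some antipodal pair $x,y$ on it has $h(x)=h(y)$, and $|x-y|$ has a fixed positive lower bound. Since $|x_m-x|$ and $|y_m-y|$ are $O(T)$, we get $|F(x)-F(y)|\le CT\operatorname{Lip}(h)\le CT\operatorname{Lip}(F)$.

(ii) Consecutive delay vectors share all but one entry, so
\[
|DF(D\psi\,v)|^2-|DF\,v|^2=\big(dh(D\psi^Mv)\big)^2-\big(dh(v)\big)^2 .
\]
On the given plane, $D\psi$ either multiplies all lengths by at least $1+cT$ or multiplies them all by at most $1-cT$. In the first case, choose $v\ne0$ in the plane with $dh(D\psi^Mv)=0$. In the second, choose it with $dh(v)=0$. In each case $DF$ maps the longer of $v$ and $D\psi\,v$ to a vector no longer than the image of the other.

(iii) At an equilibrium $x$, choose a unit $v$ with $dh(v)=0$. Since $D\psi^m(x)=I+O(T)$, we have $|DF\,v|\le CT|dh(x)|\le CT\|DF(x)\|$. \qed

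\section{Proof of Lemma \ref{lem:gauss}}

Rescale so that $\ell=1$. Put $t_m=\min\{|x_m-y_m|,1\}$ and $t_*=\max_{m<L}t_m$. Row $m$ of $X_L-Y_L$ has norm comparable to $t_m$, and $t_{m\pm1}\le e^\mu t_m$. Thus
\[
\|X_L-Y_L\|_F^2\gtrsim t_*^2\sum_{j<L}e^{-2\mu j}\gtrsim t_*^2\min\{L,1+1/\mu\}.
\]
It remains to show that $\|X_L-Y_L\|^2\lesssim B_\ell t_*^2$.

A row with $|x_m-y_m|\le1$ is, up to sign, the average over $s\in[0,1]$ of $DH(z_m)(y_m-x_m)$, where $z_m=x_m+s(y_m-x_m)$. For fixed $s$, differentiating the kernel bounds the Gram entries of these vectors in absolute value by
\[
t_*^2(1+|z_m-z_j|^2)e^{-|z_m-z_j|^2/2}\lesssim t_*^2e^{-|x_m-x_j|^2/8},
\]
since $|x_m-x_j|^2\le2|z_m-z_j|^2+8$. By Gershgorin's theorem and averaging, these rows form a matrix of squared norm $O(B_\ell t_*^2)$. If there are other rows, then $t_*=1$, and their matrix has norm at most $\|X_L\|+\|Y_L\|\le2\sqrt{B_\ell}$, again by Gershgorin's theorem. \qed

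\section{Proof of Theorem \ref{thm:rank}}

\paragraph{Upper bound.}
Let $R=\sr_{H,M}(\A)$. Clearly $R\le M$. By continuity, the matrix with rows $DH(x_m)D\psi^mv$ has stable rank at least $R$ for each tangent $v\ne0$. If $2\le p<\infty$, two points of a shortest periodic orbit give a matrix with at most $p$ distinct rows, so $R\le p$. If $p=1$, take $v$ in an invariant line or plane of $D\psi$ at a fixed point, which gives $R\le2$.

Let $G(v)=\sum_{m<M}|DH(x_m)D\psi^mv|^2$, a Riemannian metric. Each summand is at most $G(v)/R$. Shifting the window removes only one summand, so $G(D\psi^{\pm1}v)\ge(1-1/R)G(v)$. Iterating gives $e^{-2\lambda}\ge1-1/R$. For $\lambda>0$, this is $R\le(1-e^{-2\lambda})^{-1}\le1+1/\lambda$.

\paragraph{Lower bound.}
Let $L=\min\{M,p\}$ and $\lambda<\mu'<\mu$. The usual adapted metric $\sum_{j\in\mathbb Z}e^{-2\mu'|j|}|D\psi^jv|^2$ is continuous, and $D\psi^{\pm1}$ has norm at most $e^{\mu'}$ in it. Approximate it closely by a smooth metric. By Nash's theorem \cite{Nash56}, that metric is induced by a smooth embedding of $\A$ into a Euclidean space. Use the Gaussian kernel basis in these new coordinates.

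For small $\ell$, the hypothesis of Lemma~\ref{lem:gauss} holds with $\mu$. Also $B_\ell\le2$ for small $\ell$, because $L\le p$ and compactness bound the distances $|x_m-x_j|$ below for distinct $m,j<L$. A finite truncation $H$ thus has $\sr_{H,L}(\A)\ge c\min\{L,1+1/\mu\}$.

Finally, cover the rows of any $Z\in\Z_M$ by blocks $Z_i$ of $L$ consecutive rows, using each row at most twice. Then
\[
\|Z\|^2\le\sum_i\|Z_i\|^2\le\frac{\sum_i\|Z_i\|_F^2}{\sr_{H,L}(\A)}\le\frac2{\sr_{H,L}(\A)} .
\]
So $\sr_{H,M}(\A)\ge\sr_{H,L}(\A)/2$. Letting $\mu$ decrease to $\lambda$ completes the proof. \qed

\end{document}
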